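\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3cm]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A gap in the growth of Sobolev norms]{A Sharp Gap in the Growth of Sobolev Norms for 1-d Quantum Harmonic Oscillator with Time Periodic Perturbation of Maximal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

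\begin{abstract}
We study time periodic perturbations of the one-dimensional quantum harmonic oscillator which have the same order as the oscillator. They need not be small or polynomial. If the perturbation is homogeneous of degree $2$ up to terms of order $1$, then the $\CH^s$-norm of the propagator either grows exponentially or is $O(t^{3s+\eps})$ for every $\eps>0$. The exponent $3s$ is optimal. It drops to $2s$, the exponent of the Stark Hamiltonian, when a certain rotation number is rational. For regular symbols and almost every frequency of the oscillator, either the growth is exponential or the equation is reducible and all Sobolev norms stay bounded.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper determines how fast Sobolev norms can grow under the equation
\begin{equation}\label{eq}
\ii\partial_t u=\frac E2H_0u+W^w(t,x,-\ii\partial_x)u,\qquad x\in\R .
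\end{equation}
We write $z=(x,\xi)$, $x+\ii\xi=re^{-\ii\theta}$, $I=r^2/2$ and $\T=\R/2\pi\Z$. The hypotheses are the following.
\begin{itemize}
\item $E\in\R$ is a parameter and $H_0=-\partial_x^2+x^2$.
\item $W^w$ is the Weyl quantization of a real function $W\in C^\infty(\T\times\R^2)$ such that $\partial_z^\alpha W$ is bounded for each $|\alpha|\ge2$.
\item $W$ is {\it asymptotically homogeneous of degree $2$}: there are $m\in[1,2)$ and a function $a(t,\theta)$, with $a$ and $\partial_\theta a$ continuous on $\T^2$, such that
\begin{equation}\label{hom}
\big|\nabla_z\big(W(t,z)-a(t,\theta)I\big)\big|\le C\la z\ra^{m-1}.
\end{equation}
\end{itemize}
No smallness or ellipticity is required. For example, $W$ may be a potential $V(t,x)$ with bounded $x$-derivatives of order $\ge2$ and $\partial_xV=c_\pm(t)x+O(|x|^{m-1})$ as $x\to\pm\infty$.

Some statements need more regularity. Let $S^\mu$ be the space of symbols with $|\partial^\alpha p(z)|\le C_\alpha\la z\ra^{\mu-|\alpha|}$ for all $\alpha$. Fix a smooth radial function $\eta$ which vanishes near $0$ and equals $1$ for $r\ge1$. We call $W$ {\it regular} if
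$$a\in C^\infty(\T^2),\qquad W-\eta\, aI\in C^\infty(\T,S^m).$$
Every classical symbol of order $2$ is regular with $m=1$.

Luo, Liang and Zhao \cite{LLZ22}, continuing \cite{LZZ21}, treated perturbations which are polynomials of degree $2$ in $z$, quasi-periodic in time, with small quadratic part. They showed that for almost every parameter the Sobolev norms are bounded or grow exponentially, and they found the rate $t^{2s}$ at exceptional parameters. Their argument uses the exact correspondence between classical and quantum dynamics for such polynomials. This correspondence fails for Eq. (\ref{eq}), and the classical system is no longer linear.

For $s\in\R$, let $\CH^s$ be the Sobolev space with norm $\|\psi\|_s=\|H_0^{s/2}\psi\|_{L^2}$. We denote by $U(t)$ the propagator of Eq. (\ref{eq}) from time $0$ to time $t$, and by $\|U(t)\|_s$ its operator norm on $\CH^s$.

\

We first recall what is known. For perturbations of order $m<2$, Maspero--Robert \cite{MR17} proved the bound $t^{s/(2-m)}$, and Bambusi--Gr\'ebert--Maspero--Robert \cite{BGMR21} proved the bound $t^\eps$ at non-resonant frequencies. Reducibility for small unbounded perturbations is due to Bambusi \cite{Bam}. Polynomial growth at resonance was obtained by Delort \cite{Del14} and Maspero \cite{Mas22}. Attractors at infinity appear as a source of growth in Colin de Verdi\`ere--Saint-Raymond \cite{CS20}.

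At order $2$, the general upper bound of \cite{MR17} is exponential. The finer results that we know concern polynomials. Besides \cite{LLZ22,LZZ21}, we refer to \cite{BGMR18} for reducibility, to \cite{LLZ23} for the rates of reducible systems in any dimension, and to \cite{LZZ24,LZ26} for rates beyond the reducible case. Perturbations of maximal order on tori are studied in \cite{Mon18,RR25}.

Our results rest on the dynamics of a circle map at infinity. Such a map was used for classical asymmetric oscillators by Alonso--Ortega \cite{AO98}. Polterovich--Sodin \cite{PS04} discovered that the derivatives of the iterates of a $C^2$ interval diffeomorphism grow either exponentially or at most quadratically; see Watanabe \cite{Wat07} for the circle. The main novelty here is a gap of this kind for the Schr\"odinger equation, with its optimal threshold. The quadratic bound of \cite{PS04} corresponds to the rate $t^s$, and \cite{LLZ22} shows that lower order terms can raise it to $t^{2s}$. The true threshold turns out to be $t^{3s}$.

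\subsection{Growth of Sobolev norms}

Let $f_t:\R\to\R$ be the flow of
\begin{equation}\label{circle}
\dot\theta=E+a(t,\theta).
\end{equation}
Then $f:=f_{2\pi}$ is the lift of a circle diffeomorphism, with rotation number $\rho=\rho(E)=\lim_n f^n(\theta)/(2\pi n)$. The {\it multiplier} of a periodic orbit of period $q$ is the value of $(f^q)'$ on it. We call the orbit a {\it sink} if its multiplier is less than $1$. We say that $\rho$ is {\it Diophantine} if $|k\rho-j|\ge ck^{-\tau}$ for some $c,\tau>0$ and all $k\ge1$, $j\in\Z$. The other irrational numbers are {\it Liouville}.

\begin{Theorem}\label{thm_gap}
Let $E\in\R$, $s>0$ and $\eps>0$. There are $c,C>0$ such that the following holds for $t\ge1$.
\begin{enumerate}
\item If $f$ has a sink, let $\lambda>0$ be the maximum of $-\frac1{4\pi q}\log (f^q)'$ over the periodic points, where $q$ is their common period. Then
$$ce^{\lambda st}\le\|U(t)\|_s\le Ce^{(\lambda s+\eps)t},$$
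and $t^{-1}\log\|u(t)\|_s\to\lambda s$ for a dense set of $u(0)\in\CH^s$.
\item If $\rho$ is rational and $f$ has no sink, then $\|U(t)\|_s\le Ct^{\frac{2s}{2-m}}$.
\item If $\rho$ is irrational, then $\|U(t)\|_s\le Ct^{\frac{3s}{2-m}+\eps}$.
\item If $\rho$ is Diophantine and $W$ is regular, then $\|U(t)\|_s\le Ct^{\eps}$.
\end{enumerate}
\end{Theorem}

Thus rates such as $e^{\sqrt t}$, or $t^{4s}$ when $m=1$, never occur. For $m=1$ the bound in (2) is attained, by Theorem 1.3 of \cite{LLZ22}. The exponent in (3) is attained for every $m$, by Theorem \ref{thm_ex} below. The table compares time periodic polynomials with general perturbations having $m=1$.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & polynomial $W$ & general $W$\\ \hline
$f$ has a sink & exponential growth & exponential growth\\ \hline
$\rho$ rational, no sink & at most $t^{2s}$ & at most $t^{2s}$\\ \hline
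$\rho$ Liouville & bounded & at most $t^{3s+\eps}$, and $3s$ is optimal\\ \hline
$\rho$ Diophantine & bounded & at most $t^\eps$ if $W$ is regular\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{remark}
Unlike \cite{LLZ22}, we allow only one forcing frequency. Some restriction is necessary. For the Hamiltonian $b(\omega t)x\xi$, the norm of the propagator is comparable to $\exp(s|\int_0^tb(\omega\tau)d\tau|)$. For suitable Liouville $\omega\in\R^2$ and smooth $b$, the integral is $o(t)$ and exceeds $\sqrt t$ along a sequence. We make no claim about several Diophantine frequencies.
\end{remark}

\subsection{Typical values of the parameter}

In the periodic case, the almost-everywhere alternative of \cite{LLZ22} holds for all regular symbols, of any size.

\begin{Theorem}\label{thm_ae}
Let $W$ be regular. For almost every $E\in\R$, exactly one of the following holds.
\begin{enumerate}
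\item The map $f$ has a sink, and the Sobolev norms grow exponentially as in Theorem \ref{thm_gap}(1).
\item Eq. (\ref{eq}) is reducible in the sense of Theorem \ref{thm_red}, and for each $s\ge0$ there are $c,C>0$ such that all solutions satisfy
$$c\|u(0)\|_s\le\|u(t)\|_s\le C\|u(0)\|_s,\qquad t\in\R.$$
\end{enumerate}
\end{Theorem}

\subsection{Example with the $t^{3s}$ growth of $\CH^s$ norm}

\begin{Theorem}\label{thm_ex}
Let $E\in\R$ and $m\in[1,2)$. There are regular $W$, arbitrarily small in $C^\infty(\T,S^2)$, such that $\rho$ is irrational and, for $u(0)$ in a residual subset of the Schwartz space $\CS(\R)$,
$$\limsup_{t\to+\infty}\frac{\log\|u(t)\|_s}{\log t}=\frac{3s}{2-m},\qquad\forall\ s>0 .$$
\end{Theorem}

Here is the origin of the number $3$, for $m=1$. Close to a saddle-node, an orbit of $f$ needs a long time $Q$ to cross a bottleneck. A change of size $Q^{-3}$ in the frequency changes this time by one unit, and this is enough to create a sink of period $Q$. At radius $r$, a term of order $1$ can change the frequency by $1/r$. It can therefore sustain the sink until $r\approx Q^3$, which takes a time of order $Q\log Q$.

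\begin{remark}
The lower order term in the example is a symbol in $S^m$ which is not asymptotically homogeneous. For classical symbols, the largest subexponential exponent lies between $2s$ and $3s$, and we do not determine it.
\end{remark}

Section \ref{sec_pre} collects facts on quantization and on circle diffeomorphisms. Section \ref{sec_red} deals with reducibility. In Section \ref{sec_growth} we bound Sobolev norms by means of classical pseudo-orbits and prove Theorems \ref{thm_gap} and \ref{thm_ae}. Section \ref{sec_ex} contains the proof of Theorem \ref{thm_ex}.

\section{Preliminaries}\label{sec_pre}

We write $A\simeq B$ if $A/B$ lies between two positive constants. Inner products are linear in the second argument, $\|\cdot\|$ is the $L^2$-norm, $(\zeta_n)_{n\ge0}$ is the Hermite basis, and $U:=U(2\pi)$.

\subsection{Classical and quantum Hamiltonians}

Let $\Psi_t$ be the Hamiltonian flow of $h=EI+W$, and $\Phi_t$ that of $h_\infty=(E+a)I$. By (\ref{hom}), $\nabla h_\infty(t,z)=\lim_{R\to\infty}R^{-1}(\nabla h)(t,Rz)$. Hence $\nabla h_\infty$ is Lipschitz in $z$ and $\partial_\theta a$ is Lipschitz in $\theta$. It follows that $\log f_t'=\int_0^t\partial_\theta a(\tau,f_\tau)d\tau$ is Lipschitz. The equations of motion of $h_\infty$ are (\ref{circle}) and $\dot I=-I\partial_\theta a$, so
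\begin{equation}\label{Phi}
\Phi_t(r,\theta)=\big(rf_t'(\theta)^{-1/2},\,f_t(\theta)\big).
\end{equation}
We put $\Phi:=\Phi_{2\pi}$. By (\ref{hom}) and Gronwall's lemma,
\begin{equation}\label{PsiPhi}
|\Psi_t(z)-\Phi_t(z)|\le C_T\la z\ra^{m-1},\qquad |t|\le T.
\end{equation}

Let $\varphi_z(y)=\pi^{-1/4}e^{\ii\xi y-(y-x)^2/2}$ and $B\psi(z)=(2\pi)^{-1/2}\la\varphi_z,\psi\ra$. The wave packet transform $B$ is an isometry from $L^2(\R)$ into $L^2(\R^2)$, and
\begin{equation}\label{equiv}
\|\psi\|_s\simeq\|\la z\ra^sB\psi\|,\qquad s\in\R .
\end{equation}

\begin{Proposition}[Tataru \cite{Tat04}; see also \cite{CNR15}]\label{prop_tat}
Let $h(t,z)$ be real and smooth, with $|\partial_z^\alpha h|\le C_\alpha$ for $|\alpha|\ge2$, and let $\Psi_t$ be its flow. Then $h^w$ generates a unitary propagator $U(t)$, and for all $T$ and $n$,
$$|\la\varphi_{z'},U(t)\varphi_z\ra|\le C\la z'-\Psi_t(z)\ra^{-n},\qquad|t|\le T,$$
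where $C$ depends only on $T$, $n$ and the $C_\alpha$.
\end{Proposition}

Since $\Psi_t$ preserves area and $\la\Psi_tz\ra\simeq\la z\ra$, Schur's test shows that $U(t)^{\pm1}$ is bounded on every $\CH^s$. For Eq. (\ref{eq}) these bounds are locally uniform in $t$ and $E$. It is therefore enough to estimate the powers $U^n$.

We also need the standard form of Egorov's theorem. An operator has {\it order} $\mu$ if its Weyl symbol lies in $S^\mu$. The commutator of operators of orders $\mu$ and $\mu'$ has order $\mu+\mu'-2$.

\begin{Lemma}\label{lem_egorov}
Let $\chi(\sigma,t,\cdot)\in S^2$ be real and smooth in $(\sigma,t)\in[0,1]\times\T$. Let $\CV_\sigma(t)$ and $\phi_\sigma(t)$ be the quantum and classical flows of $\chi$ in the variable $\sigma$. If $p\in S^\mu$, then $\CV_\sigma^*p^w\CV_\sigma-(p\circ\phi_\sigma)^w$ has order $\mu-4$, with smooth dependence on the parameters. The substitution $u=\CV_1(t)v$ replaces a Hamiltonian $H(t)$ by
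\begin{equation}\label{conj}
\CV_1^*H\CV_1-\int_0^1\CV_\sigma^*(\partial_t\chi)^w\CV_\sigma\,d\sigma .
\end{equation}
\end{Lemma}

\begin{proof}
The components of $\phi_\sigma$ lie in $S^1$ and $\la\phi_\sigma z\ra\simeq\la z\ra$, so composition with $\phi_\sigma^{\pm1}$ preserves $S^\mu$. By the Moyal expansion, the $\tau$-derivative of $\CV_\tau^*(p\circ\phi_\sigma\circ\phi_\tau^{-1})^w\CV_\tau$ has the form $\CV_\tau^*p_\tau^w\CV_\tau$ with $p_\tau\in S^{\mu-4}$. Integrate over $[0,\sigma]$, repeat the argument for $p_\tau$, and sum the resulting symbols asymptotically. The remainder is smoothing, because $\CV_\tau$ is bounded on all $\CH^s$. Duhamel's formula gives $\partial_t\CV_\sigma=-\ii\CV_\sigma\int_0^\sigma\CV_\tau^*(\partial_t\chi)^w\CV_\tau d\tau$. This yields (\ref{conj}), and shows that derivatives of the remainder are also smoothing.
\end{proof}

\subsection{Diffeomorphisms of the circle}\label{sec_circle}

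We refer to \cite{Her79,MS93} for the classical facts used here. Let $\log f'$ be $K$-Lipschitz, and let $\rho$ be irrational with convergents $p_k/q_k$. Let $\nu$ be the invariant probability measure of $f$. Put $g_k=f^{q_k}-2\pi p_k$. Let $J_k(\theta)$ be the interval with endpoints $\theta$ and $g_k(\theta)$, and $d_k(\theta)>0$ its length. Then $f^jJ_k(\theta)=J_k(f^j\theta)$ and
\begin{equation}\label{mean}
\int d_k\,d\nu=2\pi|q_k\rho-p_k| .
\end{equation}
The intervals $J_k(f^j\theta)$, $0\le j<q_{k+1}$, have disjoint interiors in $\T$. Consequently
\begin{equation}\label{dist}
\sum_{0\le j<q_{k+1}}d_k(f^j\theta)\le2\pi,\qquad (f^j)'(y)\simeq\frac{d_k(f^j\theta)}{d_k(\theta)}\quad\text{for }y\in J_k(\theta),\ 0\le j\le q_{k+1},
\end{equation}
with constants $e^{\pm2\pi K}$. The next lemma is known, see \cite{Her79,KO89}. We recall a short proof, following Navas \cite{Nav23}.

\begin{Lemma}\label{lem_denjoy}
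$\eps_k:=\|\log g_k'\|_\infty$ tends to $0$.
\end{Lemma}

\begin{proof}
Let $\phi=\log f'$ and $\phi_n=\frac1n\sum_{j<n}\phi\circ f^j$. Recall that $\int\phi\,d\nu=0$ and that Lebesgue measure is ergodic for $f$ (Herman, Katok). Since $\int\phi'=0$, the Hahn--Banach theorem shows that $\phi'$ is an $L^1$-limit of functions $(v\circ f)f'-v$. Hence ${\rm Var}(\phi_n)\to0$. Now $\phi-\phi_n=v_n-v_n\circ f$ with $v_n$ continuous. The Denjoy--Koksma inequality gives $\eps_k\le{\rm Var}(\phi_n)+\|v_n-v_n\circ g_k\|_\infty$, and $g_k\to{\rm id}$ uniformly by Denjoy's theorem.
\end{proof}

\begin{Proposition}[Herman \cite{Her79}, Yoccoz \cite{Yoc84}]\label{prop_HY}
An orientation preserving $C^\infty$ circle diffeomorphism with Diophantine rotation number is $C^\infty$ conjugate to a rotation.
\end{Proposition}

\section{Reducibility in classical and quantum Hamiltonians}\label{sec_red}

Throughout this section $W$ is regular.

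\begin{Theorem}\label{thm_red}
For almost every $E$ such that $f$ has no sink, Eq. (\ref{eq}) is reducible:
$$U(t)=V(t)e^{-\ii tG}.$$
Here $G$ is self-adjoint and has an orthonormal basis of eigenfunctions in $\CS(\R)$, and $V(t)$ is unitary and $2\pi$-periodic. For each $s\ge0$, the operators $V(t)^{\pm1}$ and $e^{-\ii tG}$ are bounded on $\CH^s$ uniformly in $t\in\R$.
\end{Theorem}

The proof uses no KAM iteration. We conjugate $U$ to a diagonal operator plus a smoothing remainder, which is not small. We then show that for almost every $E$ low and high modes do not resonate.

\subsection{Reducibility in classical Hamiltonians}

For families of the form $f+E$, the negligibility of Liouville parameters is a theorem of Tsujii \cite{Tsu92}; see also \cite{Mat12}. We give a proof for the family (\ref{circle}).

\begin{Proposition}\label{prop_ae}
For almost every $E$, either $\rho(E)$ is Diophantine or $f$ has a sink.
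\end{Proposition}

\begin{proof}
Write $f=f_{[E]}$, and note that $\partial_Ef_{[E]}\ge c>0$. For each rational $p/q$, the equation $f_{[E]}^q(\theta)=\theta+2\pi p$ defines a smooth function $E(\theta)$. Its critical points are the periodic points of multiplier $1$. If $\rho(E)=p/q$ and $E$ is a regular value, then $f^q-{\rm id}-2\pi p$ has only simple zeros, so it has one with negative derivative. By Sard's theorem, almost every $E$ with rational $\rho(E)$ thus gives a sink.

Now let $\rho=\rho(E)$ be irrational, and let $p/q=p_k/q_k>\rho$. Suppose that $\delta>0$ and $\rho(E+\delta)<p/q$. For any $\theta$, the points $y_j=f^{-j}f_{[E+\delta]}^j(\theta)$, $0\le j\le q$, increase with $j$ and lie in $J=[\theta,g_k^{-1}\theta]$. Moreover $f^j(y_j)-f^j(y_{j-1})\ge c\delta$. By (\ref{dist}) and the Cauchy--Schwarz inequality,
$$1\ge\sum_{j=1}^q\frac{y_j-y_{j-1}}{|J|}\ge c'\delta\sum_{j=1}^q\frac1{|f^jJ|}\ge\frac{c'\delta q^2}{\sum_{j=1}^q|f^jJ|}.$$
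By (\ref{mean}), the last denominator is at most $2\pi q(p-q\rho)$ for some $\theta$. Thus $\delta\le C(p/q-\rho)$.

Taking $\delta_k=2C(p_k/q_k-\rho)$, we conclude that $\rho(E+\delta_k)-\rho(E)\ge\delta_k/(2C)$. Hence $\rho'(E)>0$ whenever $\rho(E)$ is irrational and the derivative exists. The function $\rho$ is continuous and nondecreasing, so it is differentiable almost everywhere and $\int_{\rho^{-1}(A)}\rho'\le{\rm Leb}(A)$ for Borel sets $A$. Take for $A$ the null set of Liouville numbers.
\end{proof}

\subsection{Normal form in quantum Hamiltonians}

\begin{Proposition}\label{prop_nf}
Let $\rho$ be Diophantine and $\ell\ge1$. There is a unitary $\CV$, with $\CV^{\pm1}$ bounded on all $\CH^s$, such that
$$\CV^*U\CV=\Lambda+R,\qquad\Lambda\zeta_n=\mu_n\zeta_n,\quad|\mu_n|=1,$$
and $H_0^\ell RH_0^\ell$ is bounded on $L^2$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop_HY}, $f(k(\theta))=k(\theta+2\pi\rho)$ for the lift $k$ of a smooth circle diffeomorphism. The maps $k_t(\theta)=f_t(k(\theta-\rho t))$ are $2\pi$-periodic in $t$ and conjugate (\ref{circle}) to $\dot\theta=\rho$. Let $b(\sigma,t,\theta)$ be the vector field which generates the isotopy $\sigma\mapsto(1-\sigma){\rm id}+\sigma k_t$. Apply Lemma \ref{lem_egorov} with $\chi=\eta\,bI$. Outside a ball, $\phi_1(t)$ is the map associated with $k_t$ as in (\ref{Phi}). Modulo $S^m$, the symbol of (\ref{conj}) agrees there with $h_\infty\circ\phi_1-\int_0^1\partial_t\chi\circ\phi_\sigma\,d\sigma$. This homogeneous Hamiltonian generates the rotation with speed $\rho$, so it equals $\rho I$.

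The lower order terms are removed as in \cite{BGMR21}. Suppose that the Hamiltonian is $H=(\rho I+Z+p)^w$, with $Z\in S^m$ real, radial and independent of $t$, and with $p\in C^\infty(\T,S^\mu)$ real, $\mu\le m$. Let $\bar p$ be the average of $p$ over $(t,\theta)$. The field $\partial_\theta=\xi\partial_x-x\partial_\xi$ preserves $S^\mu$, so the Fourier components of $p$ in $(t,\theta)$ decay rapidly in $S^\mu$. Since $\rho$ is Diophantine, the equation
$$(\partial_t+\rho\partial_\theta)\chi=p-\bar p$$
has a real solution $\chi\in C^\infty(\T,S^\mu)$. Conjugation by $e^{-\ii\chi^w}$ gives the Hamiltonian
$$H+\int_0^1e^{\ii\sigma\chi^w}\Big((\bar p-p)^w+\ii[\chi^w,(Z+p)^w]\Big)e^{-\ii\sigma\chi^w}d\sigma .$$
By Lemma \ref{lem_egorov} and Taylor's formula in $\sigma$, this is $(\rho I+Z+\bar p)^w$ plus an operator of order $\mu-(2-m)$.

After finitely many steps the remainder has order $-4\ell$. Operators with radial symbols are diagonal in the Hermite basis. Duhamel's formula over one period completes the proof.
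\end{proof}

\subsection{Exclusion of resonances -- Proof of Theorem \ref{thm_red}}

Write $U=U_E$. By Duhamel's formula,
$$\partial_EU_E=-\ii U_EM_E,\qquad M_E=\frac12\int_0^{2\pi}U_E(t)^*H_0U_E(t)\,dt$$
on $\CS(\R)$. Locally uniformly in $E$, we have
\begin{equation}\label{M}
\la\psi,M_E\psi\ra\simeq\|\psi\|_1^2,\qquad\|\partial_E^jU_E\psi\|\le C\|\psi\|_{2j}\quad(j=1,2).
\end{equation}
Let $\Pi_D$ be the projection onto the span of $\zeta_0,\dots,\zeta_{D-1}$. Call $E$ {\it $D$-resonant} if there are unit vectors $\varphi,\psi\in{\rm Ran}\,\Pi_D$ and a number $\mu$ with $|\mu|=1$ such that
$$\|(U_E-\mu)\varphi\|\le D^{-12},\quad\|(U_E-\mu)\psi\|\le D^{-12},\quad\la\varphi,M_E\varphi\ra-\la\psi,M_E\psi\ra\ge1 .$$
This definition does not involve the conjugation $\CV$, so we shall need no information on how $\CV$ depends on $E$.

\begin{Lemma}\label{lem_res}
Almost every $E$ is $D$-resonant for only finitely many $D$.
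\end{Lemma}

\begin{proof}
We restrict $E$ to a bounded interval and take $D$ large. The map $\CU_EX=U_EXU_E^*$ is unitary on the space of Hilbert--Schmidt operators. On the subspace $\{X=\Pi_DX\Pi_D\}$, of dimension $D^2$, (\ref{M}) gives $\|\partial_E^j\CU_E\|\le CD^j$ for $j=1,2$.

Fix an interval of length $D^{-5}$, and let $T$ be the value of $\partial_E\CU_E$ at its centre. Let $E_1,\dots,E_n$ be $D$-resonant points of this interval with mutual distances at least $D^{-9}$. Let $X_i=\varphi_i\la\psi_i,\cdot\ra$ be the rank one operators built from the corresponding vectors. Then $\|\CU_{E_i}^{\pm1}X_i-X_i\|\le2D^{-12}$. For $i\ne j$, it follows that
$$O(D^{-12})=\la X_i,(\CU_{E_j}-\CU_{E_i})X_j\ra=(E_j-E_i)\big(\la X_i,TX_j\ra+O(D^{-3})\big),$$
so $\la X_i,TX_j\ra=O(D^{-3})$. On the diagonal,
\begin{align*}
\la X_i,TX_i\ra&=\la\CU_{E_i}X_i,(\partial_E\CU)_{E_i}X_i\ra+O(D^{-3})\\
&=-\ii\big(\la\varphi_i,M_{E_i}\varphi_i\ra-\la\psi_i,M_{E_i}\psi_i\ra\big)+O(D^{-3}),
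\end{align*}
which has modulus at least $1/2$. If $n=D^2+1$, the matrix $(\la X_i,TX_j\ra)$ is strictly diagonally dominant, hence invertible. But its rank is at most $D^2$. Therefore $n\le D^2$.

The $D$-resonant points of the short interval thus have measure at most $2D^{-7}$. Summing over the $O(D^5)$ short intervals gives $O(D^{-2})$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_red}]
By Proposition \ref{prop_ae} and Lemma \ref{lem_res}, we may assume that $\rho$ is Diophantine and that $E$ is not $D$-resonant for large $D$. Fix $s>0$ and apply Proposition \ref{prop_nf} with $\ell>25+s$. Put $e_n=\CV\zeta_n$, and let $P_L$ be the projection onto the span of the $e_n$ with $n\le L$. Then
\begin{equation}\label{quasi}
\|(U-\mu_n)e_n\|\le Cn^{-\ell},\qquad\|[U,P_L]\|\le CL^{-\ell}.
\end{equation}
By (\ref{M}), $\la e_n,M_Ee_n\ra\ge cn$. Also by (\ref{M}), there is $\gamma\in(0,1)$ such that $\la\psi,M_E\psi\ra\le cn/2$ for large $n$ and all unit vectors $\psi\in{\rm Ran}\,P_{\gamma n}$. We claim that for large $n$,
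\begin{equation}\label{nonres}
\|(U-\mu_n)\psi\|\ge\tfrac12n^{-24}\|\psi\|,\qquad\psi\in{\rm Ran}\,P_{\gamma n}.
\end{equation}
Indeed, a unit vector $v\in{\rm Ran}\,P_n$ satisfies $\|v\|_\sigma\le C_\sigma n^{\sigma/2}$ for all $\sigma\ge0$, so $\|(1-\Pi_{n^2})v\|_1=O(n^{-\infty})$. If a unit vector $\psi$ violated (\ref{nonres}), the normalizations of $\Pi_{n^2}e_n$ and $\Pi_{n^2}\psi$ would show that $E$ is $n^2$-resonant.

Let $T$ be any unitary operator commuting with $U$. By (\ref{quasi}),
$$(U-\mu_n)P_{\gamma n}T^*e_n=P_{\gamma n}T^*(U-\mu_n)e_n+[U,P_{\gamma n}]T^*e_n=O(n^{-\ell}).$$
Then (\ref{nonres}) gives $\|P_{\gamma n}T^*e_n\|\le Cn^{24-\ell}$, with $C$ independent of $T$. For $2^j\le n<2^{j+1}$ we obtain
$$\la e_n,T\psi\ra=\la e_n,T(1-P_{\gamma2^j})\psi\ra+O(n^{24-\ell})\|\psi\| .$$
Since $\|v\|_s^2\simeq\sum_n(1+n)^s|\la e_n,v\ra|^2$, it follows that
\begin{equation}\label{commutant}
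\|T\psi\|_s^2\le C\sum_{j\ge0}2^{js}\|(1-P_{\gamma2^j})\psi\|^2+C\|\psi\|^2\le C'\|\psi\|_s^2 .
\end{equation}

With $T=U^k$, this shows that the $U$-orbit of every vector of $\CH^1$ is precompact in $L^2$. By the RAGE theorem, $U$ has pure point spectrum. If $P$ is an eigenprojection of $U$, then (\ref{commutant}) with $T=1-2P$ shows that $P$ preserves $\CS(\R)$. The eigenbasis can thus be chosen in $\CS(\R)$. Finally, let $G$ be a real bounded Borel function of $U$ with $U=e^{-2\pi\ii G}$, and let $V(t)=U(t)e^{\ii tG}$. The stated bounds follow from (\ref{commutant}) with $T=e^{\ii tG}$.
\end{proof}

\section{Growth of Sobolev norms via pseudo-orbits}\label{sec_growth}

We return to general $W$. Let $L_n\ge1$ be the smallest constant such that
\begin{equation}\label{Ln}
|z_j|\le L_n\Big(|z_0|+\sum_{i=1}^j|z_i-\Phi(z_{i-1})|\Big)
\end{equation}
for all $j\le n$ and all $z_0,\dots,z_j\in\R^2$.

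\begin{Proposition}\label{prop_pseudo}
For $s>0$ and $n\ge1$, $\|U^n\|_s\le C_s(nL_n)^{\frac s{2-m}}$.
\end{Proposition}

\begin{proof}
By interpolation we may assume $s\ge1$. For a unit vector $\psi\in\CS(\R)$, the measure $|B\psi|^2dz$ is a probability. Denote by $[F]_\psi$ the $L^{2s}$-norm of a function $F$ for this measure. By (\ref{equiv}), $\|\psi\|_s\simeq(1+[r]_\psi)^s$. We first show that every $1$-Lipschitz function $F\ge0$ satisfies
\begin{equation}\label{step}
[F]_{U^k\psi}\le[F\circ\Phi^k]_\psi+C_k(1+[r]_\psi)^{m-1},
\end{equation}
with $C_k$ independent of $F$ and $\psi$.

Let $\Psi=\Psi_{2\pi k}$, $\tilde F=F\circ\Psi$ and $A=BU^kB^*$. Then $\|A\|\le1$, and
$$|F(z')^s-\tilde F(z)^s|\le C\la z'-\Psi z\ra^s\big(1+\tilde F(z)^{s-1}\big).$$
By Proposition \ref{prop_tat} and Schur's test, $\|(F^sA-A\tilde F^s)v\|\le C_k\|(1+\tilde F^{s-1})v\|$. Take $v=B\psi$ and put $y=[\tilde F]_\psi$. H\"older's inequality gives
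$$[F]^s_{U^k\psi}=\|F^sAv\|\le y^s+C_k(1+y^{s-1})\le(y+C_k')^s .$$
Now (\ref{step}) follows from (\ref{PsiPhi}) and the inequalities of Minkowski and Jensen.

Define $F_0=r$ and $F_{j+1}(z')=\inf_z\big(F_j(z)+|z'-\Phi z|\big)$. These functions are nonnegative and $1$-Lipschitz, and $F_{j+1}\circ\Phi\le F_j$. Inequality (\ref{Ln}) says that $r\le L_nF_j$ for $j\le n$. Let $Y=\max_{j\le n}(1+[r]_{U^j\psi})$. By (\ref{step}) with $k=1$, we have $[F_j]_{U^j\psi}\le[r]_\psi+CnY^{m-1}$ for $j\le n$. Hence
$$Y\le L_n(1+[r]_\psi)+CnL_nY^{m-1}.$$
As $1\le m<2$, this implies $Y\le C(nL_n)^{\frac1{2-m}}(1+[r]_\psi)$.
\end{proof}

It remains to estimate $L_n$. In the rational case we construct a Lipschitz Lyapunov function. This gives a version of the theorem of \cite{PS04} which is stable under errors.

\begin{Proposition}\label{prop_rat}
If $\rho=p/q$ and $f$ has no sink, then $L_n\le Cn$.
\end{Proposition}

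\begin{proof}
Let $g=f^q-2\pi p$ and $d=g-{\rm id}$, and let $K_1>0$ be a Lipschitz constant for $d'$. The periodic function $d$ has zeros, and $d'\ge0$ at each of them. We have
\begin{equation}\label{glaeser}
-d'\le\sqrt{2K_1|d|}.
\end{equation}
Indeed, if $d'(\theta)=-b<0$, then $d'<0$ at distance less than $b/K_1$ from $\theta$, so $d$ has no zero there. Integrating $d'$ to the right of $\theta$ if $d(\theta)>0$, and to the left otherwise, gives $|d(\theta)|\ge b^2/(2K_1)$.

Set $w=\max(\sqrt{|d|},\,\beta d')$, with $\beta>0$ small. By (\ref{glaeser}), $|d'|\le Cw$. Hence $|(w^2)'|\le Cw$ almost everywhere, and $w$ is Lipschitz. We claim that
\begin{equation}\label{lyap}
w\circ g\le e^{C_1|d|}\sqrt{g'}\,w .
\end{equation}
The ratio $d(g\theta)/d(\theta)$ is the mean of $g'$ between $\theta$ and $g\theta$. This gives the required bound for $\sqrt{|d\circ g|}$. Next, $\beta d'\circ g\le\beta d'+\beta K_1|d|$. Let $\gamma=\min\sqrt{g'}$.
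\begin{itemize}
\item Where $\beta d'\le\gamma w/2$, we get $\beta d'\circ g\le(\gamma/2+\beta K_1\max\sqrt{|d|})\,w\le\gamma w$ for small $\beta$.
\item Elsewhere $w<2\beta d'/\gamma$, and for small $\beta$
$$\beta d'\circ g\le w(1+\beta K_1w)\le w(1+2\beta^2K_1d'/\gamma)\le w\sqrt{1+d'} .$$
\end{itemize}
This proves (\ref{lyap}).

The zeros of $d$ cannot all have positive derivative. So there is $\theta_0$ with $d(\theta_0)=d'(\theta_0)=0$, and $w(\theta_0)=0$. On the $g$-invariant interval $[\theta_0,\theta_0+2\pi]$ put $\sigma(\theta)=\int_{\theta_0}^\theta{\rm sign}\,d$. Then $\sigma\circ g-\sigma=|d|$. The function
$$F(r,\theta)=r\,w(\theta)e^{-C_1\sigma(\theta)}$$
is Lipschitz on $\R^2$, because $w$ vanishes at both endpoints. By (\ref{Phi}) and (\ref{lyap}),
$$F\circ\Phi^q\le F,\qquad|\Phi^qz|\le|z|+Cr|d'(\theta)|\le|z|+CF(z).$$

Given $z_0,\dots,z_j$, let $S$ be the bracket in (\ref{Ln}). As $\Phi$ is Lipschitz, $\sum_i|z_{iq}-\Phi^qz_{(i-1)q}|\le CS$. The two inequalities above give first $F(z_{iq})\le CS$ and then $|z_{iq}|\le C(1+i)S$. Thus $|z_j|\le C(1+j)S$.
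\end{proof}

\begin{Proposition}\label{prop_irr}
If $\rho$ is irrational, then for every $\eps>0$, $n\ge1$ and $\theta\in\R$,
\begin{equation}\label{sum}
\sum_{j=0}^n(f^j)'(\theta)\le C_\eps n^{2+\eps}\min_{0\le l\le n}(f^l)'(\theta).
\end{equation}
Consequently, $L_n\le C_\eps n^{2+\eps}$.
\end{Proposition}

\begin{proof}
We use the notation of Section \ref{sec_circle}, and set
$$A_k=\sum_{0\le j<q_k}(f^j)',\qquad\Gamma_k=\max A_k,\qquad D_k=\sum_{0\le j<q_k}d_k\circ f^j .$$
In Steps 1 and 2 we drop the index $k$ from $q,g,d,A,D$. Constants depend only on $f$. By (\ref{dist}) and Lemma \ref{lem_denjoy},
\begin{equation}\label{D}
D\simeq Ad,\qquad D\le2\pi,\qquad d\circ g\simeq d,\qquad D\circ f^j\simeq D\quad(0\le j\le q).
\end{equation}

{\bf Step 1.} {\it We show that $|D(g\theta)^{-1/2}-D(\theta)^{-1/2}|\le C$.}

Let $|y-\theta|\le c/A(\theta)$, where $2Kc\le\log2$. Induction on $j\le q$, for all such $y$ at once, gives
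$$|\log(f^j)'(y)-\log(f^j)'(\theta)|\le K\sum_{i<j}|f^iy-f^i\theta|\le2KA(\theta)|y-\theta|\le\log2 .$$
In particular $|d'(y)-d'(\theta)|\le CA(\theta)|y-\theta|$. Since $d$ is positive on both sides of $\theta$,
$$|d'(\theta)|\,\ell\le d(\theta)+CA(\theta)\ell^2,\qquad0<\ell\le c/A(\theta).$$
As $Ad\le C$, we may take for $\ell$ a small fixed multiple of $\sqrt{d(\theta)/A(\theta)}$. We find $|g'-1|=|d'|\le C\sqrt D$.

The oscillation of $\log g'$ on $J_k(\theta)$ is at most $KD(\theta)$. Therefore $d\circ g=d\,(1+O(\sqrt D))$. Apply this at the points $f^j\theta$, $j<q$, and sum. By (\ref{D}) we get $D\circ g=D\,(1+O(\sqrt D))$. Together with $D\circ g\simeq D$, this proves the claim.

\smallskip
{\bf Step 2.} {\it For $q_k\le n\le q_{k+1}$ and $0\le l\le n$, we show that}
\begin{equation}\label{level}
\sum_{j=0}^n(f^j)'(\theta)\le C\,(n/q_k)^2\,\Gamma_k\,(f^l)'(\theta).
\end{equation}

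Let $b=\lfloor n/q\rfloor$ and $y_i=D(g^i\theta)^{-1/2}$ for $0\le i\le b$. By (\ref{dist}) and (\ref{D}),
$$\frac{\sum_{j\le n}(f^j)'(\theta)}{(f^l)'(\theta)}\le C\frac{\sum_{j\le n}d(f^j\theta)}{d(f^l\theta)}\le C\,\Gamma_k\big(\max_iy_i\big)^2\sum_{i=0}^by_i^{-2}.$$
Since $(b+1)q\le2q_{k+1}$, (\ref{dist}) gives $\sum y_i^{-2}\le4\pi$. Step 1 gives $\max y_i\le\min y_i+Cb$. If $\min y_i\le b$, then $\max y_i\le Cb$, and (\ref{level}) follows. Otherwise all the $y_i$ are comparable, and $(\max y_i)^2\sum y_i^{-2}\le Cb$.

\smallskip
{\bf Step 3.} {\it We show that $\Gamma_k\le C_\eps q_k^{2+\eps}$ for every $\eps>0$.}

Write $q_{k+1}=b_kq_k+q_{k-1}$. We have two recursive bounds:
$$\Gamma_{k+1}\le C_2(q_{k+1}/q_k)^2\,\Gamma_k,\qquad\Gamma_{k+1}\le e^{b_k\eps_k}(b_k\Gamma_k+\Gamma_{k-1}).$$
The first is (\ref{level}) with $l=0$. The second follows from the identity
$$A_{k+1}=\sum_{0\le i<b_k}(A_k\circ g_k^i)\,(g_k^i)'+(A_{k-1}\circ g_k^{b_k})\,(g_k^{b_k})'.$$
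Let $B_k=\max_{j\le k}\Gamma_jq_j^{-2-\eps}$ and $b_*=C_2^{1/\eps}$. If $b_k\ge b_*$, the first bound gives $B_{k+1}=B_k$. If $b_k<b_*$, the second gives $B_{k+1}\le e^{b_*\eps_k}B_k$. By Lemma \ref{lem_denjoy}, $\log B_k=o(k)$. The $q_k$ grow at least exponentially, so $B_k\le C_\eps q_k^\eps$. Since $\eps$ is arbitrary, the claim follows. Together with (\ref{level}), it proves (\ref{sum}).

\smallskip
{\bf Step 4.} By (\ref{Phi}), in orthonormal polar frames the nonzero entries of the differential of $\Phi^n$ are $((f^n)')^{\pm1/2}$ and $\partial_\theta\big[((f^n)')^{-1/2}\big]$. Almost everywhere, $|\partial_\theta\log(f^n)'|\le K\sum_{j<n}(f^j)'$. So all three entries are bounded by
$$C\,((f^n)')^{-1/2}\sum_{j=0}^n(f^j)' .$$
The geometric mean of (\ref{sum}) for $l=0$ and $l=n$ yields ${\rm Lip}(\Phi^n)\le C_\eps n^{2+\eps}$. The bound on $L_n$ follows from $\Phi(0)=0$ and
$$z_j=\Phi^j(z_0)+\sum_{i=1}^j\big(\Phi^{j-i}(z_i)-\Phi^{j-i}(\Phi z_{i-1})\big).$$
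\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
Assertions (2) and (3) follow from Propositions \ref{prop_pseudo}, \ref{prop_rat} and \ref{prop_irr}.

For (4), use Proposition \ref{prop_nf}. The operator $\tilde U=\CV^*U\CV$ is unitary and satisfies $\|\tilde U\psi\|_{2\ell}\le\|\psi\|_{2\ell}+C\|\psi\|$. Hence $\|U^n\|_{2\ell}\le Cn$. By interpolation $\|U^n\|_s\le Cn^{s/(2\ell)}$ for $s\le2\ell$, and $\ell$ is arbitrary.

For (1), let $N_k=\max_{|z|=1}|\Phi^kz|=\max((f^k)')^{-1/2}$. This sequence is submultiplicative. The limit of $k^{-1}\log N_k$ is the maximum of $-\frac12\int\log f'$ over the ergodic invariant probabilities, which are carried by periodic orbits. So the limit is $2\pi\lambda$, and $N_k\ge e^{2\pi\lambda k}$.

By (\ref{step}) with $F=r$, we have $[r]_{U^k\psi}\le2N_k[r]_\psi+C_k$. Iterating this with a fixed large $k$ gives the upper bound for $s\ge1$, and interpolation gives it for $s<1$.

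By Proposition \ref{prop_tat} and (\ref{PsiPhi}), for fixed $k\ge0$ and $|z|=1$,
$$\lim_{R\to\infty}R^{-s}\|\la\cdot\ra^sBU^k\varphi_{Rz}\|=|\Phi^kz|^s .$$
Hence $\|U^k\|_s\ge cN_k^s$, where $c$ comes from (\ref{equiv}) and does not depend on $k$. This is the lower bound.

Finally, choose $\psi_k$ with $\|\psi_k\|_s=1$ and $\|U^k\psi_k\|_s\ge\frac12\|U^k\|_s$. Given $\psi_0\in\CH^s$ and $\delta>0$, let $\psi=\psi_0+\delta\sum_{k\ge1}k^{-2}X_k\psi_k$, where the $X_k$ are independent and uniform in $[0,1]$. Conditioning on all variables except $X_k$, we see that $\|U^k\psi\|_s\le k^{-4}\|U^k\|_s$ has probability at most $4/(\delta k^2)$. By the Borel--Cantelli lemma, almost every such $\psi$ has growth rate $\lambda s$. These data are therefore dense.
\end{proof}

Theorem \ref{thm_ae} follows from Theorem \ref{thm_gap}(1) and Theorem \ref{thm_red}.

\section{Proof of Theorem \ref{thm_ex}}\label{sec_ex}

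We first construct a circle flow with irrational rotation number which is very close to flows with strongly contracting sinks. We then switch these sinks on, one range of energies at a time, with a lower order term.

\subsection{The classical system}

For real $b\in C^\infty(\T^2)$, let $f_{[\delta]}$ be the time-$2\pi$ map of $\dot\theta=b(t,\theta)+\delta$. Let $\CX$ be the closure in $C^\infty(\T^2)$ of the set of $b$ for which $f_{[0]}$ has irrational rotation number. It is a Baire space and contains all constants. For an integer $\ell\ge2$, consider the following open condition on $b$.

\medskip
\noindent$(P_\ell)$ There are $Q>\ell^\ell$, $\delta\in\R$, an integer $n\ge1$ and an interval $J$ such that
$$|\delta|<Q^{-3+\frac1\ell},\quad n<Q^{1+\frac1\ell},\quad|J|>Q^{-\frac1\ell},\quad|f_{[\delta]}^nJ|<Q^{-\ell},\quad\sum_{j=0}^n|f_{[\delta]}^jJ|<1 .$$

\begin{Proposition}\label{prop_generic}
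For a residual set of $b\in\CX$, the rotation number is irrational and $(P_\ell)$ holds for every $\ell$.
\end{Proposition}

The function $\mathfrak m$ in the proof is the logarithm of the derivative of the Mather invariant. Its use in constructions with Liouville rotation numbers goes back to Yoccoz \cite{Yoc95}.

\begin{proof}
Each rational rotation number defines a closed subset of $\CX$ with empty interior. So it suffices to approximate a given $b$ with irrational rotation number by fields which have irrational rotation number and satisfy $(P_\ell)$.

Let $f_t$ be the flow of $b$ and $f=f_{2\pi}$. Any small smooth perturbation $\tilde f$ of $f$ comes from a small perturbation of $b$. Indeed, take the generator of $f_t\circ({\rm id}+\beta(t)(f^{-1}\tilde f-{\rm id}))$, where $\beta=0$ near $t=0$ and $\beta=1$ near $t=2\pi$. We may therefore perturb $f$ directly.

\smallskip
{\bf Step 1.} {\it Creation of a saddle-node.}
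The rotation number of $f-c$ is strictly smaller than that of $f$ for $c>0$. Choose a reduced fraction $p/q$ slightly below the latter, and replace $f$ by $f-c$, with the least $c$ giving rotation number $p/q$. Then $g=f^q-2\pi p\ge{\rm id}$, with equality on some periodic orbit $\CO$. Add to $f$ a small nonnegative function which vanishes exactly on $\CO$ and has positive second derivative there. Now $\CO$ is the only periodic orbit. With $g_\delta=f_{[\delta]}^q-2\pi p$ and $d_\delta=g_\delta-{\rm id}$, we have for $0\le\delta\le1$
\begin{equation}\label{sn}
d_\delta(\theta)\ge c\big(\delta+{\rm dist}(\theta,\CO)^2\big).
\end{equation}

{\bf Step 2.} {\it Closing an orbit.}
Choose integers $p',q'$ with $p'q-pq'=1$. Put $P_n=p'+np$ and $Q_n=q'+nq$, so that $P_n/Q_n$ decreases to $p/q$ for large $n$. Fix $\theta_0\notin\CO$. For large $n$ there is a unique $\delta_n>0$ such that
$$f_{[\delta_n]}^{Q_n}(\theta_0)=\theta_0+2\pi P_n,$$
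and $\delta_n$ decreases to $0$. Since $qP_n-pQ_n=1$, the map $g_{\delta_n}$ sends each point of a periodic orbit of $f_{[\delta_n]}$ to its right neighbour in that orbit. So the $Q_n$ intervals $[\theta,g_{\delta_n}\theta]$, with $\theta$ in the orbit, tile $\T$.

On each of these intervals $d_{\delta_n}\le Cd_{\delta_n}(\theta)$, so each contributes at least $c$ to $\int_\T d\theta/d_{\delta_n}$. By (\ref{sn}), $Q_n\le C\delta_n^{-1/2}$, that is, $\delta_n\le Cn^{-2}$. Considering the differences with index between $n$ and $2n$, we conclude that
\begin{equation}\label{window}
\delta_n-\delta_{n+1}\le CQ_n^{-3}\qquad\text{for infinitely many }n.
\end{equation}

{\bf Step 3.} {\it The multiplier.}
Where $d_\delta>0$, put
$$\kappa_\delta=\log\frac{f_{[\delta]}'\,d_\delta}{d_\delta\circ f_{[\delta]}} .$$
The ratio $d_\delta(f_{[\delta]}\theta)/d_\delta(\theta)$ is the mean of $f'_{[\delta]}$ on $[\theta,g_\delta\theta]$, so $|\kappa_\delta|\le Cd_\delta$. The sum of $\kappa_{\delta_n}$ over a periodic orbit of $f_{[\delta_n]}$ is the logarithm of its multiplier. For $\theta_*\notin\CO$, the intervals $f^j[\theta_*,g_0\theta_*]$, $j\in\Z$, tile $\T\setminus\CO$. Hence the series
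$$\mathfrak m(\theta_*)=\sum_{j\in\Z}\kappa_0(f^j\theta_*)$$
converges absolutely.

Suppose that periodic points $\theta_n$ of $f_{[\delta_n]}$ converge to $\theta_*$ along a subsequence. Then the logarithms of their multipliers converge to $\mathfrak m(\theta_*)$. To see this, choose $j_0$ with $\sum_{|j|\le j_0}d_0(f^j\theta_*)>2\pi-\eps$. The terms with $|j|\le j_0$ converge. By the tiling in Step 2, the other terms contribute at most $C\eps$ for large $n$.

Each $f_{[\delta_n]}$ has a periodic orbit of multiplier at most $1$, and this orbit meets $[\theta_0,g_{\delta_n}\theta_0]$. Passing to a limit, we find $\theta_*\in[\theta_0,g_0\theta_0]$ with $\mathfrak m(\theta_*)\le0$. Perturb $f$ slightly near $\theta_*$, away from $\CO$ and from the rest of the orbit of $\theta_*$, keeping $f(\theta_*)$ and lowering $f'(\theta_*)$. This preserves (\ref{sn}) and makes $\mathfrak m(\theta_*)<0$. Now repeat Step 2 for the new map, with $\theta_0=\theta_*$. For large $n$, the multiplier of $\theta_0$ under $f_{[\delta_n]}$ is at most $e^{-2c_0}$, with $c_0>0$ independent of $n$.

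\smallskip
{\bf Step 4.} {\it Conclusion.}
The length of $[\theta_0,g_{\delta_n}\theta_0]$ is bounded below, and its first $Q_n$ images tile $\T$. As in (\ref{dist}), we get $\sum_{j<Q_n}(f^j_{[\delta_n]})'\le C$ on this interval. So $\log(f_{[\delta_n]}^{Q_n})'$ is Lipschitz there, uniformly in $n$. There is thus an interval $J=[\theta_0,\theta_0+c_1]$, independent of $n$, on which $(f_{[\delta_n]}^{Q_n})'\le e^{-c_0}$. If $c_1$ is small, then
$$|f_{[\delta_n]}^{kQ_n}J|\le e^{-c_0k}\quad(k\ge0),\qquad\sum_{j\ge0}|f^j_{[\delta_n]}J|<1 .$$
Take a large $n$ satisfying (\ref{window}). The rotation numbers at $\delta_{n+1}$ and $\delta_n$ differ, so $b+\delta'$ has irrational rotation number for some $\delta'$ between them. This field satisfies $(P_\ell)$ with $Q=Q_n$, $\delta=\delta_n-\delta'$, and $O(\ell Q\log Q)$ iterations.
\end{proof}

\subsection{The quantum system}

Identify $L^2(\R)$ with the Hardy subspace of $L^2(\T)$ by $\zeta_n\mapsto(2\pi)^{-1/2}e^{\ii n\theta}$, and let $\Pi$ be the projection onto this subspace. Then $N=(H_0-1)/2$ becomes $D_\theta=-\ii\partial_\theta$. For real $b\in C^\infty(\T)$, let
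$$T_b=\tfrac12(bD_\theta+D_\theta b),\qquad A_b=\Pi T_b\Pi .$$
The matrix of $A_b$ is $\frac{j+k}2\,\hat b(j-k)$. Toeplitz operators were used in a similar way in \cite{Mas22}.

By a theorem of Chodosh \cite{Cho11}, an operator $A$ has order $2\mu$ if and only if its Hermite matrix satisfies
\begin{equation}\label{chodosh}
|(\triangle^\alpha A)_{jk}|\le C_{\alpha,n}(1+j+k)^{\mu-\alpha}(1+|j-k|)^{-n}\qquad\text{for all }\alpha,n\ge0,
\end{equation}
where $(\triangle A)_{jk}=A_{j+1,k+1}-A_{jk}$.

\begin{Lemma}\label{lem_toep}
$A_b-(\eta\,bI)^w$ has order $0$, and its symbol depends continuously on $b\in C^\infty(\T)$.
\end{Lemma}

\begin{proof}
The Weyl symbol of $B^*(bI)B$ is the convolution of $bI$ with a centred Gaussian of integral $1$, so it lies in $\eta\,bI+S^0$. Integration in polar coordinates shows that its matrix is
$$\hat b(j-k)\,\frac{\Gamma(\frac{j+k}2+2)}{\sqrt{j!\,k!}} .$$
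The quotient is at most $\frac{j+k}2+1$. For $|j-k|^2\le j+k$, Stirling's expansion shows that it differs from $\frac{j+k}2$ by a symbol of order $0$ in $j+k$, with bounds polynomial in $|j-k|$. Since $\hat b$ decays rapidly, $B^*(bI)B-A_b$ satisfies (\ref{chodosh}) with $\mu=0$. Continuity follows from the closed graph theorem.
\end{proof}

Take $b$ as in Proposition \ref{prop_generic}, close to the constant $E$. For a sequence $\ell_k\to\infty$, let $Q_k,\delta_k,n_k,J_k$ be given by $(P_{\ell_k})$, and put
$$\Lambda_0=1,\qquad\Lambda_k=Q_k^{(6-4/\ell_k)/(2-m)} .$$
We let $\ell_k$ grow so fast that $2\Lambda_{k-1}\le\log Q_k$. Let $\beta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$F(y)=\sum_{k\ge1}\delta_k\,y\,\big(\beta(y/\Lambda_k)-\beta(y/\Lambda_{k-1})\big),\qquad y\ge0 .$$
Then
\begin{equation}\label{F}
F(y)=\delta_ky\qquad\text{for }2\Lambda_{k-1}\le y\le\Lambda_k .
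\end{equation}
Since $|\delta_k|\Lambda_k^{1-m/2}\le1/\ell_k$, we have $|F^{(\alpha)}(y)|\le C_\alpha\ell_1^{-1}\la y\ra^{m/2-\alpha}$. By (\ref{chodosh}), $F(N)$ has order $m$, and its symbol is small if $\ell_1$ is large. We set
$$W^w(t)=A_{b(t,\cdot)-E}+F(N).$$
By Lemma \ref{lem_toep}, $W$ is regular with $a=b-E$, and it is as small as we wish. Its rotation number is irrational, so the upper bound in Theorem \ref{thm_ex} is given by Theorem \ref{thm_gap}(3). Up to an additive constant, which we ignore, the Hamiltonian of Eq. (\ref{eq}) is $A_{b(t,\cdot)}+F(N)$.

\subsection{The growing solutions}

Fix $\eps\in(0,1)$. Let $k$ be large, drop it from the notation, and put $\omega=Q^\eps$. Let $f_t$ now be the flow of $b+\delta$, and let $L(t)=|f_tJ|$. By $(P_\ell)$ there is a first time $t_*\in2\pi\Z$, $0<t_*\le2\pi Q^{1+1/\ell}$, at which $L(t_*)\le\omega^2/\Lambda$. Thus
$$c\,\omega^2/\Lambda\le L(t)\le C,\qquad0\le t\le t_* .$$

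Let $\gamma_t:[0,1]\to[0,1]$ be obtained from $f_t:J\to f_tJ$ by affine rescaling. For $t\le t_*$, the functions $\log\gamma_t'$ are bounded in every $C^j$, uniformly in $t$ and $k$. Indeed, $\gamma_t$ is a composition of rescaled maps $\phi_i$, each corresponding to at most one period, with $\|(\log\phi_i')'\|_{C^j}\le C_jL(2\pi i)$. These bounds have sum at most $C_j$ by $(P_\ell)$. The claim follows by induction on $j$ from $\log\gamma_t'=\sum_i(\log\phi_i')\circ\gamma_{2\pi i}$.

Fix $\varphi\in C_c^\infty(0,1)$ with $\|\varphi\|=1$. Let $\theta_J$ be the left endpoint of $J$, and define
$$v_0(\theta)=|J|^{-1/2}\varphi(y)e^{\ii\omega y},\qquad y=(\theta-\theta_J)/|J| .$$
The solution of $\ii\partial_tv=T_{b+\delta}v$ on $\T$ with $v(0)=v_0$ is given by $v(t,f_t\theta)f_t'(\theta)^{1/2}=v_0(\theta)$. With $L=L(t)$, its coefficients in the orthonormal Fourier basis satisfy
$$|\hat v(t,n)|=\sqrt{\frac L{2\pi}}\,\Big|\int_0^1\varphi(y)\gamma_t'(y)^{1/2}e^{\ii(\omega y-nL\gamma_t(y))}dy\Big| .$$
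Let $\Omega_t=[\omega/(C_3L),\,C_3\omega/L]$, with $C_3$ large. For $n\notin\Omega_t$, the derivative of the phase has modulus at least $c(\omega+|n|L)$. Integration by parts gives
$$|\hat v(t,n)|\le C_j\sqrt L\,(\omega+|n|L)^{-j}\qquad\text{for all }j .$$
Since $L^{-1}$ is at most a fixed power of $Q$, we obtain
\begin{equation}\label{tail}
\sum_{n\notin\Omega_t}(1+n^2)|\hat v(t,n)|^2=O(Q^{-\infty}),\qquad0\le t\le t_* .
\end{equation}

For large $k$ we have $\Omega_t\subset[c\omega,C\Lambda_k/\omega]\subset[2\Lambda_{k-1},\Lambda_k]$. By (\ref{F}) and (\ref{tail}),
$$\big(\ii\partial_t-A_b-F(N)\big)\Pi v=\Pi T_b(1-\Pi)v+(\delta N-F(N))\Pi v=O(Q^{-\infty})\quad\text{in }L^2 .$$
Duhamel's formula gives $\|U(t_*)\Pi v_0-\Pi v(t_*)\|=O(Q^{-\infty})$. Hence at least half of the mass of $U(t_*)\Pi v_0$ lies on modes $n\ge\Lambda/(C_3\omega)$. For $s>0$ and $\sigma\ge0$, it follows that, as $k\to\infty$,
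\begin{align*}
\|U(t_*)\Pi v_0\|_s&\ge c(\Lambda/\omega)^{s/2}=Q^{\frac{3s}{2-m}-\frac{\eps s}2-o(1)},\\
\|\Pi v_0\|_\sigma&\le C(\omega/|J|)^{\sigma/2}\le Q^{\frac{\eps\sigma}2+o(1)},
\end{align*}
while $t_*\le Q^{1+o(1)}$.

The equation does not depend on $\eps$, which is arbitrary. So for $0<\gamma<\frac{3s}{2-m}$ and every $\sigma$, the operators $(1+t)^{-\gamma}U(t)$, $t\ge0$, are not uniformly bounded from $\CH^\sigma$ to $\CH^s$. In other words, they are not equicontinuous from $\CS(\R)$ to $\CH^s$. By the Banach--Steinhaus theorem,
$$\sup_{t\ge0}\,(1+t)^{-\gamma}\|u(t)\|_s=\infty$$
for a residual set of $u(0)\in\CS(\R)$. Intersect these sets over rational $s$ and $\gamma$. Since $\|\cdot\|_s$ increases with $s$, the lower bound holds for every $s>0$, and Theorem \ref{thm_ex} is proved. \qed

\end{document}
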